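\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bb}{\mathbf b}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\tq}{\tilde q}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The modular tadpole Nahm sums in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tadpole Nahm sum, Wronskian, generalized theta series, double sine function, modularity.}
\subjclass[2020]{11P84, 11F03, 33D15.}

\begin{document}

\begin{abstract}
We determine, in every rank, all rational linear terms for which the tadpole Nahm sum is modular. There are $3(r+1)/2$ of them in odd rank $r$ and $r+3$ in even rank $r\ne4$, and each gives a Wronskian of generalized theta series. Rank four has one more, which gives an eta quotient. This completes a theorem of Chern, Tran, and Wakhare, who evaluated two of these sums in each rank.
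\end{abstract}

\maketitle

\section{Introduction}

Write $(a)_n=(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k)$ and $\NN:=\{0,1,2,\ldots\}$. To a positive definite rational $r\times r$ matrix $\mathbf A$ and a vector $\bb\in\QQ^r$ one attaches the \emph{Nahm sum}
\[
\sum_{\mathbf n\in\NN^r}\frac{q^{\frac12\mathbf n\mathbf A\mathbf n^{\mathsf T}+\bb\mathbf n^{\mathsf T}}}{(q)_{n_1}\cdots(q)_{n_r}}.
\]
We call it \emph{modular} if its product with some rational power of $q$ is a modular function on a congruence subgroup. (Nonzero weights cannot occur \cite[Corollary~3.2]{VZ}.) The Rogers--Ramanujan series are the first examples, and \emph{Nahm's problem} asks for all of them. Rank one is due to Zagier \cite{Zag}; for rank two see \cite{VZ,Wan,HB}.

Calinescu, Milas, and Penn \cite{CMP} met the \emph{tadpole Nahm sum}
\[
\cT_r(x_1,\ldots,x_r;q):=\sum_{\mathbf n\in\NN^r}\frac{q^{\frac12(n_1^2+(n_2-n_1)^2+\cdots+(n_r-n_{r-1})^2)}x_1^{n_1}\cdots x_r^{n_r}}{(q)_{n_1}\cdots(q)_{n_r}}
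\]
as the character of a principal subspace. Put $F_\bb:=\cT_r(q^{b_1},\ldots,q^{b_r};q)$. They conjectured that $F_{\mathbf 0}$ is modular. Milas and Wang \cite{MW} proved this in rank three, where they also found modular companions and excluded two other vectors. Shi and Wang \cite{SW} proved it, again with companions, in ranks four and five. Chern, Tran, and Wakhare \cite{CTW} settled all ranks by means of identities of Bartlett and Warnaar \cite{BW}. See \cite{Mil} for the related representation theory.

To state their result, let a tilde denote division of a $q$-series by its leading coefficient, and let $\mathcal W$ be the Wronskian with respect to $q\frac{\mathrm d}{\mathrm dq}$. Set
\[
N:=r+2,\qquad \Theta_\nu:=\sum_{k\in\ZZ}(-1)^{(r+1)k}(\nu+Nk)^{r-2\lfloor r/2\rfloor}q^{(\nu+Nk)^2/2N},
\]
and $I_\delta:=\{\frac{r+1}2-|\delta|-i:0\le i\le\lfloor\frac r2\rfloor\}$. The symbol $q^*$ stands for a rational power of $q$. Consider the identity
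\begin{equation}\label{eq:W}
\widetilde F_\bb=q^*\,\frac{(-q^{\frac12+|\delta|})_\infty^r}{(q)_\infty^{\binom r2}}\,\widetilde{\mathcal W}(\Theta_\nu)_{\nu\in I_\delta\setminus\{\nu_0\}}.
\end{equation}
The main theorem of \cite{CTW} gives \eqref{eq:W} for $\bb=(0,\ldots,0,\delta)$, $\delta\in\{0,\frac12\}$, and $\nu_0=\max I_\delta$.

We solve Nahm's problem for the tadpole matrix. Let $\beta_i:=b_i+\cdots+b_r$. For $1\le m\le r+2$, the vector of \emph{type} $(m,\delta)$ is given by
\[
\beta_i=\begin{cases}\delta,&i\not\equiv m\pmod 2,\\-\delta,&i\equiv m\pmod2,\ i<m,\\1-\delta,&i\equiv m\pmod2,\ i\ge m.\end{cases}
\]
The following vectors are called \emph{regular}:
\begin{itemize}
\item[(i)] for odd $r$, the types $(m,\delta)$ with $m$ even and $\delta\in\{0,\pm\frac12\}$;
\item[(ii)] for even $r$, the types $(m,0)$ with $m$ odd and $(m,\frac12)$ with $m$ even;
\item[(iii)] for even $r$, the vector with $(\beta_i)=(\frac12,-\frac32,\frac12,-\frac12,\ldots,\frac12,-\frac12)$.
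\end{itemize}

\begin{theorem}\label{th:main}
Let $r\ge3$ and $\bb\in\QQ^r$. Then $F_\bb$ is modular if and only if $\bb$ is regular, or $r=4$ and $\bb=(\frac32,-\frac32,\frac12,0)$.

In cases \textup{(i)} and \textup{(ii)}, \eqref{eq:W} holds with $\nu_0=\frac m2$ if $\delta=0$, and with $\nu_0=\frac{N-m}2$ otherwise. In case \textup{(iii)} it holds with $\delta=\frac12$ and $\nu_0=1$. Finally,
\begin{equation}\label{eq:spor}
\cT_4(q^{\frac32},q^{-\frac32},q^{\frac12},1;q)=2q^{-\frac12}(-q^{\frac12};q^{\frac12})_\infty^3.
\end{equation}
\end{theorem}

For $r=1,2$, the regular vectors are the three and five vectors in Zagier's lists, which are known to be complete for these matrices \cite{Zag,VZ,HB}.

We first write $F_\bb$ as an integral by means of the $q$-Hermite polynomials. Their use for Rogers--Ramanujan series goes back to Rogers; see \cite{GIS}. We then replace the infinite products by double sine functions, as is done for state integrals \cite{GK}. The new integral continues to $|q|>1$, and modularity forces it to be elementary. Its Stokes jumps (compare \cite{GGM}) must therefore vanish. Apart from \eqref{eq:spor}, this confines $\bb$ to the lattice points of a cone, where a Newton polygon decides the question.

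\section{Proof of the main result}

Throughout, $q=e^{-h}$, $\tq=e^{-4\pi^2/h}$, $w=e^{i\theta}$, $K=w+w^{-1}$, and $(aw^\pm)_\infty=(aw)_\infty(a/w)_\infty$. We also put
\[
\gamma:=e^{-\theta^2/2h},\quad E:=e^{2\pi\theta/h},\quad \alpha:=b_{r-1}+2b_r,\quad e_m:=-b_{m-2}-b_{m-1}\quad(3\le m\le r).
\]
A prime on $w$ or $E$ refers to a second variable $\theta'$.

\subsection{An operator formula}

Define the $q$-Hermite polynomials by $\sum_nH_nz^n/(q)_n=1/(zw^\pm)_\infty$. For an entire function $\phi=\sum\phi_nH_n$ of $K$, put $\hat\phi(z):=\sum\phi_nz^n$ and $\cD^e\phi:=\sum q^{-en/2}\phi_nH_n$. By orthogonality, the $q$-Mehler formula \cite[Section~13.1]{Ism}, and the generating function, we have for $|t|<1$ and real $n>0$
\begin{gather}
\hat\phi(t)=\frac{(q)_\infty}{2\pi}\int_0^\pi\frac{(w^{\pm2})_\infty}{(tw^\pm)_\infty}\phi\,d\theta,\quad
\cD^{-n}\phi=\frac{(q)_\infty(q^n)_\infty}{2\pi}\int_0^\pi\frac{(w'^{\pm2})_\infty\,\phi(\theta')}{(q^{n/2}w^\pm w'^\pm)_\infty}d\theta',\label{eq:Mehler}\\
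\gamma^2\cD\phi=q^{\frac14}D(\gamma^2\phi),\qquad\text{where}\quad D\phi:=\frac{\phi(\theta-\frac{ih}2)-\phi(\theta+\frac{ih}2)}{2i\sin\theta}.\notag
\end{gather}

\begin{lemma}\label{le:op}
Let $M_i:=(-q^{(1+b_i)/2}w^\pm)_\infty$. Choose any $e_{r+1}\in\NN$ and put $\alpha_0:=\alpha+e_{r+1}$. Then
\[
F_\bb=(-q^{\frac12+b_r})_\infty\,\hat\psi(q^{\alpha_0/2}),\qquad\psi:=\cD^{e_{r+1}}M_{r-1}\cD^{e_r}\cdots M_2\cD^{e_3}M_1.
\]
\end{lemma}

\begin{proof}
Let $Tz^k=q^kz^k$ and $\partial z^k=(1-q^k)z^{k-1}$. Multiplication by $K$ acts on $\hat\phi$ as $z+\partial$. One checks that $\partial z=1-qT$ and $K(c\partial)_\infty=(c\partial)_\infty(K+cT)$. Hence $V(a):=(a\partial)_\infty(az)_\infty$ satisfies $V(a)=(1-aK+a^2)V(qa)$, so it represents multiplication by $(aw^\pm)_\infty$.

Write $\cT_r(x_1,\ldots,x_{r-1},x_ry;q)=\sum\tau_ky^k$. Euler's identity gives
\[
\cT_{r+1}(x_1,\ldots,x_r,y;q)=(-q^{\frac12}y)_\infty\sum_k\tau_ky^k(-q^{\frac12}/y)_k.
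\]
Put $z=x_r^{1/2}y$ and $a=-(qx_r)^{1/2}$. Since $z^k(a/z)_k=(a\partial)_\infty z^k$, the case $e_{r+1}=0$ follows by induction from $\cT_1(x;q)=(-q^{1/2}x)_\infty$. The general case follows from the definition of $\cD$.
\end{proof}

For real $\lambda$ and $h>0$ define
\begin{equation}\label{eq:B}
\begin{gathered}
B_\lambda(x):=q^{\frac{\lambda^2}8-\frac1{24}}e^{(\frac{x^2}2+\frac{\pi^2}3)/h}\frac{(q^{(1-\lambda)/2}e^{\pm ix};q)_\infty}{(-e^{\pi i\lambda}\tq e^{\pm2\pi x/h};\tq)_\infty},\\
S_\lambda(x):=B_\lambda(x)\big/\big(e^{\pi x/h}+e^{\pi i\lambda}e^{-\pi x/h}\big).
\end{gathered}
\end{equation}
The function $S_\lambda$ is a quotient of two double sine functions. We use the following standard properties; see \cite{Rui}.
\begin{itemize}
\item It continues to $-\frac\pi2<\arg h<\frac{3\pi}2$, and $S_\lambda(x;e^{\pi i}h)=\overline{S_\lambda(\bar x;h)}$ for $h>0$.
\item $S_0=1$, $S_{-\lambda}=1/S_\lambda$, $S_\lambda(2\pi-x)=S_\lambda(x)$, and
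$S_\lambda(x\pm\frac{ih}2)=2\sin(\frac x2\pm\frac{i\lambda h}4)S_{\lambda-1}(x)$.
\item Its poles are among the points $ih(\frac{1+\lambda}2+k)-2\pi l$, $k,l\in\NN$, and their images under $x\mapsto2\pi-x$. At distance $\gg|h|$ from the two cones spanned by these points, $S_\lambda=O(|h|^{-C}e^{C|x|})$.
\item As $h\to0$, it has for $0<\Re x<2\pi$ an asymptotic power series with leading term $(2\sin\frac x2)^\lambda$. For $n>0$, $h^{1-n}/B_{1-n}(hy)$ tends to a positive multiple of $|\Gamma(\frac n2+iy)|^2$.
\end{itemize}
We shall work with the following model of $\gamma^2\psi$:
\begin{equation}\label{eq:L}
L:=D^{e_{r+1}}\mathsf M_{r-1}D^{e_r}\cdots\mathsf M_2D^{e_3}\mathsf M_1\gamma^2,\qquad\mathsf M_i:=\gamma\,S_{-b_i}(\pi-\theta).
\end{equation}

\subsection{The Wronskians}

Suppose that all $e_m\in\NN$. Each $D$ in \eqref{eq:L} acts by
\begin{equation}\label{eq:rec}
D(\gamma^mR)=q^{-\frac m8}\gamma^m\,\frac{w^{m/2}R(q^{-1/2}w)-w^{-m/2}R(q^{1/2}w)}{w-w^{-1}}.
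\end{equation}
By induction, after $D^{e_m}$ the function $R$ is a polynomial in $K$, multiplied by $S_{-b_{m-2}-e_m}(\pi-\theta)$ if $m$ is odd. Hence
\begin{equation}\label{eq:P}
P:=2\sin\theta\,S_{\alpha_0-1}(\theta)\gamma^{1-N}L=2\sin\theta\,S_{\alpha_0-1}(\theta)S_{-\lambda}(\pi-\theta)\,Q,
\end{equation}
where $Q$ is a polynomial in $K$, and $\lambda:=0$ for odd $r$, $\lambda:=b_{r-1}+e_{r+1}$ for even $r$. At $q=1$,
\begin{equation}\label{eq:chi}
Q=\prod_m\chi_m^{e_m},\qquad\chi_m:=\frac{\sin(m\theta/2)}{\sin\theta}\ \ (m\text{ even}),\qquad\chi_m:=\frac{\sin(m\theta/2)}{\sin(\theta/2)}\ \ (m\text{ odd}).
\end{equation}

Suppose further that $\bb$ is \emph{half-integral}, meaning $b_1,\ldots,b_{r-1},2b_r\in\ZZ$, and that $\alpha_0\ge0$. Let $\vartheta_b(\theta):=\sum_{n\in b/2+\ZZ}q^{n^2/2}w^n$. By the triple product, $M_i=q^*S_{-b_i}(\pi-\theta)\vartheta_{b_i}/(q)_\infty$. A shift of $\theta$ by $\pm\frac{ih}2$ turns $\vartheta_b/\gamma$ into $\vartheta_{b+1}/\gamma$. So Lemma~\ref{le:op} gives
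\[
F_\bb=q^*\frac{(-q^{\frac12+b_r})_\infty}{2\pi(q)_\infty^{r-2}}\int_0^\pi P\,\Omega\,d\theta,\qquad\Omega:=\vartheta_{\mu}(\theta)^{r-1}\frac{\vartheta_1(\pi-2\theta)}{\vartheta_{\alpha_0-1}(\pi-\theta)},
\]
where $\mu:=2b_r-\alpha_0$. The entire function $\Omega$ has the same multiplier under $\theta\mapsto\theta+ih$ as $\gamma^NE^{1/2}$. Thus $\Omega=\sum_s\omega_sq^{s^2/2N}w^{-s}$, with $s$ in $\ZZ$ or $\frac12+\ZZ$, and $\omega_{s+N}=-\omega_s$, $\omega_{-s}=(-1)^{\alpha_0}\omega_s$. If $P=\sum P_sw^s$ is a Laurent polynomial in $w^{1/2}$, the integral equals $\pi\sum_{s\bmod N}c_s\omega_s$, where
\begin{equation}\label{eq:c}
c_s:=\sum_{k\in\ZZ}(-1)^kP_{s+kN}\,q^{(s+kN)^2/2N}.
\end{equation}

For $\alpha_0\ge1$, $P$ fails to be a Laurent polynomial only if $r$ is even and $\lambda\ge2$. Its poles are then simple and lie at zeros of $\Omega$. As $P(2\pi-\theta)=(-1)^{\lambda+1}P(\theta)$, the residues of $\gamma^NE^{1/2}P$ at $\pi\pm ihj$, $j\in\frac{\lambda-1}2+\ZZ$, cancel in pairs. We can therefore remove the poles by subtracting a function $R(w)+q^{-N/2}w^NR(w/q)$, where $R$ has simple poles at such points. This does not change the integral, and we define $c_s$ after this reduction.

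Let $\delta_0\in\{0,\frac12\}$ be congruent to $b_r$ modulo $1$. Let $\varrho$ be the rational function $(-q^{1/2+b_r})_\infty/(-q^{1/2+\delta_0})_\infty$ of $q^{1/2}$, divided by its leading coefficient. Then $\varrho(1)=2^{-j}$, where $j$ is $b_r$ rounded towards zero.

\begin{lemma}\label{le:W}
Up to a constant factor, $F_\bb=q^*\varrho\sum_sc_sf_s$. Here $s$ runs over the indices in $[0,\frac N2]$ for which the symmetries do not force $\omega_s=0$. The $f_s$ are linearly independent modular functions, and are nonzero multiples of the right-hand sides of \eqref{eq:W} with $\delta=\delta_0$. We have $\nu_0=s$ for odd $\mu$, and $\nu_0=\frac N2-s$ for even $\mu$.
\end{lemma}

\begin{proof}
A shift of $\theta$ by $\frac{ih}2$ changes the parities of $\mu$ and $\alpha_0$, and shifts $s$ by $\frac N2$. So we may assume that $\mu$ is odd. Then $\Omega$ vanishes to order $r$ at $\pi$. Its derivatives of orders $r-2,r-4,\ldots$ give
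\[
\sum_{\nu\in I_{\delta_0}}\kappa_\nu\omega_\nu\,\big(q\tfrac{\mathrm d}{\mathrm dq}\big)^i\Theta_\nu=0\qquad(0\le i<\lfloor\tfrac r2\rfloor),
\]
with nonzero constants $\kappa_\nu$. The $\Theta_\nu$ have distinct leading exponents. Hence the maximal minors of this system are nonzero and also have distinct leading exponents. By Cramer's rule, the $\kappa_\nu\omega_\nu$ are these signed minors times a common factor. For $\bb=(0,\ldots,0,\delta_0)$ and $\alpha_0=\alpha$, $P$ is $2\cos\frac\theta2$ or $2\sin\theta$, so \cite{CTW} identifies that factor. Modularity follows because the Wronskians have weight $\frac12\binom r2$; see \cite[Section~4.2]{MW}.
\end{proof}

Let $\bb$ be regular of type $(m,\delta)$ with $m\le r+1$, and take $\alpha_0=1$. Then $b_r=\delta$ and, for $3\le k\le r+1$, $e_k$ is $1$ if $k=m$ and $0$ otherwise. By \eqref{eq:rec}, $P=2q^*\sin\frac{m\theta}2$. For the type $(r+2,\frac12)$ and for (iii), take $\alpha_0=0$; then $P=1$ and $P=2q^*\cos\theta$, respectively. This proves \eqref{eq:W}, and modularity, for all regular vectors.

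\subsection{An integral that continues to $|q|>1$}\label{ss:pos}

From now on $\bb\in\QQ^r$ and $F_\bb$ is modular. Take $\alpha_0>0$. For $n>0$ and $\sigma=e^{-\pi in}$, define
\begin{gather*}
D^{-n}\phi:=\int k_0(\theta,\theta')\Big(E'-\frac\sigma E\Big)\phi(\theta')\,d\theta',\qquad
k_0:=\frac{B_{-n}(\frac{ih(n-1)}2)\sin\theta'}{\pi B_{1-n}(\theta'+\theta)B_{1-n}(\theta'-\theta)}.
\end{gather*}
For non-integral $e>0$ put $D^e:=D^{\lceil e\rceil}D^{e-\lceil e\rceil}$. Now \eqref{eq:L} makes sense, and we set
\[
Z:=S_{-2b_r}(\pi)^{\frac12}\int2\sin\theta\,S_{\alpha_0-1}(\theta)E^{\frac12}\gamma L\,d\theta.
\]
All contours are the line through $\frac\pi2$ with argument $\frac\pi8+\frac12\arg h$. Moving one $D$ by parts shows that a different $e_{r+1}$ only multiplies $Z$ by $q^*$.

Call $m$ a \emph{wall} if $e_m\notin\NN$, and an \emph{integral} wall if moreover $e_m\in\ZZ$. The walls lie in $[3,N-2]$. They cut $[0,N]$ into closed intervals, the \emph{blocks}, and $Z$ has one integration variable for each block.

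For half-odd $t\in(2,N)$, let $E_t$ be a factor $E$ inserted just after the operator $D^{e_{t-1/2}}$ (at the start, if $t=\frac52$). Write $Z[G]$ for $Z$ with a polynomial $G$ in the $E_t^{\pm1}$ inserted. Let $\rho_t$ be the linear functional formed by the part of $Z$ after position $t$. With $m\pm:=m\pm\frac12$, put
\[
T_t:=Z[E_t],\qquad\sigma_m:=e^{\pi ie_m},\qquad u_t:=e^{-\pi i\alpha_0}\prod_{m>t}\sigma_m.
\]
Since $DE=-ED$, the pair $(T_t,u_t)$ is constant within a block up to a common sign.

For even $\phi$ we may move the contours to pass through $0$. The kernel $k_0$ is even in $\theta$ and odd in $\theta'$. So $D^e\phi$ is even, and $D^e(\phi/E)=e^{\pi ie}(D^e\phi)/E$. Also $S_{\alpha_0-1}E^{1/2}=(E-e^{-\pi i\alpha_0})/B_{1-\alpha_0}$. Therefore
\begin{equation}\label{eq:refl}
\rho_t(\phi/E)=u_t\,\rho_t(\phi)\qquad(\phi\text{ even}).
\end{equation}

Each $Z[G]$ is holomorphic and of exponential type in $1/h$ for $0\le\arg h\le\pi$ and small $|h|$. Let $\gr_+f$ and $\gr_-f$ denote $\limsup_{h\to0}\frac{2|h|}{\pi^2}\log|f|$ on the rays $\arg h=0$ and $\arg h=\pi$, respectively. For example, $\gr_+\tq^{1/2}=-4$. For such functions, Carlson's theorem \cite[Chapter~5]{Boa} states that
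\begin{equation}\label{eq:Carl}
\gr_+f+\gr_-f<0\quad\Longrightarrow\quad f=0.
\end{equation}
In the estimates below, shifts and indentations of size $O(h)$ cost only powers of $|h|$. This includes those made by $D$; near removable singularities one uses the maximum principle.

Define the \emph{level} $A_t:=\frac4t+\frac1{N-t}$. It is strictly convex, with minimum $\frac9N$ at $t=\frac{2N}3$. If $m\le m'=N-\ell$ are integers in $[3,N-2]$ with $m\le\frac{2N}3\le m'$ and $A_m=A_{m'}$, we call $(m,m')$ a \emph{tie}. Then $N(4\ell-m)=3m\ell$, so $2\ell\le m<4\ell$. In particular,
\begin{equation}\label{eq:ties}
\ell=2\quad\Longrightarrow\quad(m,N)\in\{(4,6),(5,10),(6,18),(7,42)\}.
\end{equation}

Let $h>0$, and flatten the contours to the real axis. Regard the variables as a step function $\theta(t)$ on $[0,N]$. A piecewise linear nondecreasing path $p:[0,N]\to[0,2d+1]$, from $0$ to $2d+1$, is \emph{admissible} for $G=E_{t_1}\cdots E_{t_d}$, $t_1\le\cdots\le t_d$, if it takes the value $2k$ somewhere in the block of $t_k$. Up to factors $h^{-C}e^{C|\theta|}$, the integrand of $Z[G]$ is bounded by $e^{-V/h}$, where
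\begin{align}
V&:=\tfrac12\int_0^N\theta^2-\pi\theta(N)+2\pi\sum_{\text{walls}}\big(\theta(m+)-\theta(m-)\big)_+-2\pi\sum_k\theta(t_k)\notag\\
&\ge\tfrac12\int_0^N(\theta-\pi\dot p)^2-\tfrac{\pi^2}2\int_0^N\dot p^2\label{eq:V}
\end{align}
by summation by parts. So $\gr_+Z[G]$ is at most the \emph{energy} $\int\dot p^2$. By \eqref{eq:B}, the integrand is real up to an exponentially small relative error while all variables stay in a compact part of $(0,\pi)$. Hence
\begin{equation}\label{eq:real}
\gr_+\Im Z[G]<\int\dot p^2\qquad\text{if all slopes of $p$ lie in }(0,1).
\end{equation}

\begin{lemma}\label{le:asy}
Let $x$ be the point of the block of $t$ nearest to $\frac{2N}3$. Then $\gr_+T_t\le A_x$. Moreover, $T_t\sim\kappa h^{a}e^{\pi^2A_x/2h}$ with real $\kappa\ne0$ in the following cases:
\begin{itemize}
\item $x\ne\frac{2N}3$. Here $a=e_x+1$, and the full expansion proceeds in integral steps.
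\item $x=\frac{2N}3$ is a wall. Here $a=\frac12(e_x+1)$.
\item $x=\frac{2N}3\notin\ZZ$. Here $a=\frac12$.
\end{itemize}
Likewise $Z\sim\kappa h^{1/2}e^{\pi^2/2Nh}$ with $\kappa>0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:V} to the polygon with vertex $(x,2)$, or to the straight path for $Z$. This localizes the integral at $\theta=\pi\dot p\in(0,\pi)$, and Laplace's method applies. At an index $m$ with $p(m)\ne2$, the operator $D$ acts to leading order as $\pm\sin(\pi p(m)/2)/\sin\theta\ne0$. There $D^{-n}$ acts by a positive factor, a convergent Laplace transform of $|\Gamma(\frac n2+iy)|^2$.

Let $x$ be a wall, and write $e_x=k-n$. Near the critical point, the kernel of $D^{-n}$ together with the inserted factor is, to leading order, a multiple of $h^{-n}E'\sin\theta'\,|\cos\theta-\cos\theta'|^{n-1}$ on one side of the diagonal. If $x\ne\frac{2N}3$, the critical point is off the diagonal, and $D^k$ contributes the factor $h^k(n-1)\cdots(n-k)\ne0$. Otherwise we obtain a multiple of $\int_0^\infty y^{n-1}\partial_y^ke^{-y^2}dy$, which is a nonzero multiple of $1/\Gamma(\frac{1-e_x}2)$.
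\end{proof}

Now insert \eqref{eq:B} in Lemma~\ref{le:op} and \eqref{eq:Mehler}. This shows that $F_\bb$ is a constant multiple of $q^*h^{-1/2}e^{c/h}\mathcal I$, for some real $c$. Here $\mathcal I$ is obtained from $Z$ as follows. Fold each integral onto $[0,\infty)$ by parity, cut it off at $\pi$, and insert the factors
\[
(-e^{-\pi ib_i}\tq^{\frac12}E^\pm;\tq)_\infty\ \text{ at }\mathsf M_i,\qquad\frac{(\tq E'^{\pm2};\tq)_\infty}{(\sigma\tq E^\pm E'^\pm;\tq)_\infty}\ \text{ at }D^{-n},\qquad\frac{(\tq E^{\pm2};\tq)_\infty}{(u_{N-}\tq E^\pm;\tq)_\infty}\ \text{ at the end},
\]
as well as a scalar power series $1+O(\tq^{1/2})$. Expand to first order in the quantities $\tq^{1/2}E=e^{-2\pi(\pi-\theta)/h}$, and use \eqref{eq:refl}. We get
\begin{equation}\label{eq:U}
\mathcal I=Z+\tq^{\frac12}(U+\mathrm{const}\cdot Z+\mathrm{Err}),\qquad U:=\sum_{i=1}^{r-1}e^{-\pi ib_i}T_{i+\frac32}.
\end{equation}
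The higher terms and the tails are bounded by the integrands of the $T_t$, multiplied by $e^{-2\pi(\pi-\theta(t))_+/h}$. So \eqref{eq:V} gives
\begin{equation}\label{eq:err}
\gr_+\mathrm{Err}\le\max_{\text{blocks}}\big(A_x-\min(\text{length},2)\,(1-\dot p)^2\big),
\end{equation}
where $x$, and the slope $\dot p$ on the block, are as in Lemma~\ref{le:asy}.

Modularity gives a convergent expansion
\begin{equation}\label{eq:mod}
\mathcal I=q^*h^{\frac12}\sum_A\kappa_Ae^{\pi^2A/2h}
\end{equation}
with real constants $\kappa_A$. All walls have level less than $2$. Hence $Z$ differs from the leading term of \eqref{eq:mod} by a function with $\gr_+<\frac1N$. We shall see at once that $\gr_-Z\le-\frac1N$. By \eqref{eq:Carl},
\begin{equation}\label{eq:triv}
Z=\kappa q^*h^{\frac12}e^{\pi^2/2Nh}\qquad\text{identically}.
\end{equation}

\subsection{The Stokes jump}

Let $\arg h=\pi$. We use vertical contours, indented along the half-lines of poles of the kernels. On a common line $\Re\theta=\pi y\in(0,\pi)$, all the $D^e$ and $S_\lambda$ cost only powers of $|h|$. A stretch of length $l$ containing $E^{d/2}$ then contributes $ly^2-2dy$ to $\gr_-$. This equals $-d^2/l$ when $y$ is the slope $d/l$. Thus $\gr_-Z\le-\frac1N$ and $\gr_-T_t\le-\frac9N$.

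At a wall with phase $\sigma$, put $\cR^>:=D^eE-\sigma ED^e$ and $\cR^<:=ED^e-\sigma D^eE$. For $e=-n$, their kernels are constant multiples of
\[
\frac{E'\sin\theta'}{S_{1-n}(\theta'+\theta)S_{1-n}(\theta'-\theta)}\qquad\text{and}\qquad\frac{E'\sin\theta'}{S_{1-n}(\theta+\theta')S_{1-n}(\theta-\theta')}.
\]
So the lines may be separated: $\Re\theta'>\Re\theta$ for $\cR^>$, and $\Re\theta'<\Re\theta$ for $\cR^<$. Moreover, $\cR^>\phi$ is even, and $\cR^<(\phi/E)=0$ for even $\phi$. For walls $m\ne\frac{2N}3$ define
\[
\Psi_m:=T_{m-}-\sigma_mT_{m+}\quad(m<\tfrac{2N}3),\qquad\Psi_m:=T_{m+}-\sigma_mT_{m-}\quad(m>\tfrac{2N}3).
\]
Then $\gr_-\Psi_m\le-A_m$. By Lemma~\ref{le:asy}, $\gr_+\Psi_m=A_m$.

\begin{lemma}\label{le:St}
\textup{(a)} We have $\gr_-\big(u_{5/2}^{-1}T_{5/2}-u_{N-}T_{N-}\big)\le-\min(4,\frac{25}N)$.

\textup{(b)} Let $A>\frac9N$ be the level of a wall, and let $m<m'$ be the real solutions of $A_t=A$. Suppose that $u_t$ is real on all blocks meeting $(m,m')$. Then
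\[
u_{m-}^{-1}\Psi_m-u_{m'+}\Psi_{m'}+Y=0,\qquad\gr_+\Im Y<A,
\]
where a term is omitted if its index is not a wall. If $(m,m')$ contains no wall, then $Y=0$.
\end{lemma}

\begin{proof}
Let $Z_-$ be the continuation of $\overline{Z(\bar h)}$ to $\arg h=-\pi$, with the last contour oriented upwards. By \eqref{eq:triv}, $Z_-=Z$. We compare the two integrals by \eqref{eq:B}, on lines close to the imaginary axis. Errors with $\gr_-\le-4$ are ignored.

The $\mathsf M_i$ agree. The last factor is multiplied by $g_{N-}(E)$, where
\[
g_t(E):=\frac{1-u_tE}{1-E/u_t}.
\]
The kernel $k_0$ is multiplied by $\sigma^2$. Its contour is reversed, and passes on the other side of every half-line of poles. Call the resulting operator $D^e_-$. The two contours differ by two vertical lines, which contribute equally when $\phi$ is even. Write $kE'$ for the kernel of $\cR^>$. We find
\begin{equation}\label{eq:jump}
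D_-^e\phi-D^e\phi=\int_{\Re\theta'>|\Re\theta|}k\,\Big(\frac{1-E'^2}{(1-E'E/\sigma)(1-E'/\sigma E)}-1\Big)\phi\,d\theta',
\end{equation}
where we used $\int k\phi=(1-\sigma^2)D^e\phi$. Additional factors $D$ preserve this formula.

Suppose that a functional $\rho$ satisfies \eqref{eq:refl} with constant $u$. Under $\rho$, we may replace $1/E$ by $u$ in \eqref{eq:jump}, because the difference is $1/E-u$ times an even function. So passing from $D^e$ to $D^e_-$ amounts to inserting the power series
\begin{equation}\label{eq:Gu}
G_u:=1+\frac{E'-\sigma E}{E'}\Big(\frac{1-E'^2}{(1-E'E/\sigma)(1-uE'/\sigma)}-1\Big).
\end{equation}
The functional $\rho_{l+}(g_{l+}\,\cdot\,)$ at a wall $l$ has $u=1/u_{l+}$. Substituting $E=\sigma_lE'$, one checks that
\begin{equation}\label{eq:peel}
g_{l+}(E)\,G_{1/u_{l+}}=g_{l-}(E')+(E-\sigma_lE')(-u_{l+}+\text{higher terms}).
\end{equation}

(a) Apply \eqref{eq:peel} at all walls, from right to left. Terms of degree at least two have $\gr_-\le-\frac{25}N$. In a term $\cR^<$ of degree one, the earlier operators $D_-^e$ may be replaced by $D^e$: there $u=0$, and $G_0-1$ starts in degree two. What remains of $Z_--Z$ is
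\[
(u_{5/2}^{-1}-u_{5/2})T_{5/2}-\sum_{\text{walls}}(u_{l+}T_{l+}-u_{l-}T_{l-}),
\]
and the sum telescopes.

(b) Call a term negligible if it has $\gr_-<-A$. Apply \eqref{eq:peel} at the walls $\ge m'$. After this $g_t=1$, since $u_t$ is real. Next apply \eqref{eq:Gu} at the walls $\le m$, from right to left. With the lines given by the polygon through $(l,2)$, all terms produced at a wall $l$ are negligible, except those of degree one at $l=m,m'$.

In these two terms, every remaining $D_-^e$ acts on an even function, at a wall where the polygon has a height $p\in(0,2)$ modulo $2$. Move the lines of the preceding part of its side to the right by a small $\pi\eta$. By \eqref{eq:jump}, the error in replacing $D^e_-$ by $D^e$ then gains $2(2-p)\eta-O(\eta^2)$, so it is negligible. The two terms thus become $u_{m-}^{-1}\Psi_m-u_{m'+}\Psi_{m'}$.

The walls in $(m,m')$ are integral. There $k$ is a trigonometric polynomial, odd in $\theta'$. Let $\cR_j$ have the kernel $kE'^j$; we call a wall carrying it \emph{pinned}. The lines on the two sides of a pinned wall are independent. On even functions $\cR_{-j}=-\cR_j$, and \eqref{eq:jump} reads
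\[
D_-^e=D^e+\sum_{j\ge1}\sigma^j(E^j+E^{-j})\cR_j.
\]
Truncate these series, with negligible error. Push the negative powers of $E$ to the right, at the cost of terms with more pinned walls. They are eventually removed by $\cR_{-j}=-\cR_j$ or by \eqref{eq:refl}. We obtain a finite real combination of terms with at least one pinned wall, and with a positive power of $E$ in each stretch ending at a pinned wall.

Each term has a polygon with vertices at its pinned walls. A side rises by $2$ for each factor $E$, and the last side by a further $1$. If the energy exceeds $A$, the term is negligible. (A side of slope $\ge1$ already contributes $-2<-A$, on taking $y$ near $1$.) Otherwise all slopes lie in $(0,1)$. The polygon is then below $2$ at the walls $l\le m$ and above $p(N)-1$ at the walls $l\ge m'$, since its energy would otherwise exceed $A_l$. So we can make it admissible by moving factors $E$ across integral walls. This again creates only terms with more pinned walls.

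By induction, the walls in $(m,m')$ contribute, up to negligible terms, a function $Y$ with $\gr_+Y\le A$. By \eqref{eq:real}, $\gr_+\Im Y<A$. Now \eqref{eq:Carl} gives the assertion.
\end{proof}

Cancellation in a tie will be excluded by a finer estimate on the positive ray.

\begin{lemma}\label{le:im}
Let $N\ge9$, and let the block of $t$ have right end at least $5$. If it has length one, assume that $N\ge10$ and that its right end is at least $6$. Then
\[
\gr_+\big(\Im T_t+Z\Im u_t\big)<\tfrac1N.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:refl}, $T_t+u_tZ=Z[E_t+E_t^{-1}]$. Fold this integral onto $[0,\infty)$. By \eqref{eq:B}, its integrand is real up to the relative error $\max_{t'}\min(1,\tq^{1/2}E_{t'})$.

Suppose first that $t,t'$ do not lie together in a block of length one, or in the block $[N-2,N]$. We can then choose $x\le y-2$, one in each of their blocks, with either $x\ge3$, $y\le N-2$, or $x\ge4$, $y\le N-1$. The polygon through $(x,2)$ and $(y,4)$ has energy $\frac4x+\frac4{y-x}+\frac1{N-y}\le4$. So this error has $\gr_+\le0$.

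If both lie in the block $[l-1,l]$, use in \eqref{eq:V} the polygon equal to $2$ on that block. As $\frac12\theta^2+2\pi(\pi-\theta)_+\ge\frac{\pi^2}2$, the error has $\gr_+\le\frac4{l-1}+\frac1{N-l}-1$. This is less than $\frac1N$ for $6\le l\le N-2$ and $N\ge10$.

Finally, let $t$ lie in the block $[l,N]$, where $l=N-2$. Move $D^{e_{r+1}}$ by parts, and put $x=\pi-\theta$, $b=b_{r-1}$. The last integrand of $\Psi_l$ is an odd function of $x$ times
\[
S_{-b}(x)e^{\pi x/h}=(e^{2\pi x/h}+e^{\pi ib})/B_b(x).
\]
The second summand integrates to zero (for integral $b$, pass to the limit). Let $\flat$ indicate its omission. Then $T_{l+}-T_{l+}^\flat=\sigma_l(T_{l-}-T^\flat_{l-})$, which is bounded like $\tq^{1/2}Z[E_{l-}E_{l+}]$. In $T^\flat_{l+}$ the modified factor is real at $x=0$, and it contributes $\min(1,\tq^{-1/2}E_t^{-1})$. So only the errors with $t'<l$, and terms with $\gr_+<0$, remain. These were estimated above.
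\end{proof}

\subsection{Integrality}

We need one arithmetic fact. Put $s_k:=2\sin\frac{k\pi}{2N}$. The numbers $X_i=s_1s_2/(s_{i+1}s_{i+2})$ solve Nahm's equations for the tadpole matrix. By \cite[Theorem~2.3]{VZ}, $F_\bb/F_{\mathbf0}$ tends, as $q\to1$, to
\[
\xi:=\prod_iX_i^{b_i}=2^{-b_r}s_1^{\beta_1+\beta_2}s_{N-1}^{\beta_2-\beta_{r-1}}\prod_{m=3}^rs_m^{e_m}.
\]
A congruence modular function with rational coefficients has cyclotomic coefficients at every cusp. Therefore \emph{$\xi$ is totally real}.

\begin{lemma}\label{le:int}
If $r\ne4$, then $\bb$ is half-integral.
\end{lemma}

\begin{proof}
If $N\le10$, all walls have level less than $\min(4,\frac{25}N)$. Lemma~\ref{le:St}(a) and \eqref{eq:Carl} then show that $T_{5/2}$ and $T_{N-}$ are proportional. By Lemma~\ref{le:asy},
\begin{equation}\label{eq:small}
\text{for $N\le10$, the first and last walls, if any, form a tie.}
\end{equation}
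By \eqref{eq:ties} and \eqref{eq:small}, if $N\ne6$ then Lemma~\ref{le:im} applies to every block meeting $[m,m']$, for any tie $(m,m')$.

Let $a\le b$ be positions in the first and last blocks containing $\frac{2N}3$, with $a=b$ if these blocks coincide. The function in Lemma~\ref{le:St}(a) differs from $u_a^{-1}T_a-u_bT_b$ by a combination of the $\Psi_m$. So \eqref{eq:Carl} gives, for every $N$,
\begin{equation}\label{eq:centre}
T_a=u_au_bT_b.
\end{equation}
We claim that $u_a$ and $u_b$ are real. If $3\nmid N$, then $a=b$ and $T_a\ne0$, so this is clear. Let $3\mid N$. If $a=b$ and $u_a$ is not real, then $T_a=0$, contradicting Lemma~\ref{le:im}. If $a\neq b$, then $u_au_b=\pm1$ by Lemma~\ref{le:asy}. Lemma~\ref{le:im} now gives $\Im u_a=u_au_b\Im u_b=-\Im u_a$, which proves the claim.

Suppose that some wall is not integral, and let $A$ be the least level of such a wall. Then $A>\frac9N$, and Lemma~\ref{le:St}(b) applies. Take imaginary parts there and compare leading terms by Lemma~\ref{le:asy}. We see that $m$ and $m'$ are both walls, that $e_m=e_{m'}$, and that
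\[
\gr_+(u_{m+}\Psi_m-u_{m'-}\Psi_{m'})<A.
\]
Here we used \eqref{eq:real} and the relations $u_{m-}^{-1}=u_{m+}/\sigma_m$, $u_{m'+}=u_{m'-}/\sigma_m$. By \eqref{eq:Carl}, this combination vanishes. By Lemma~\ref{le:im}, its imaginary part gives
\[
\gr_+\big(2Z+u_{m+}T_{m+}-u_{m'-}T_{m'-}\big)<\tfrac1N.
\]
But the last function has $\gr_-=-\frac1N$ exactly, by \eqref{eq:triv}. This contradicts \eqref{eq:Carl}. Hence $\alpha$ and all $e_m$ are integers.

For odd $r$ it follows that $2^{b_r}$ is totally real. So $2b_r\in\ZZ$, and we are done.

For even $r$ it follows that $y^{b_{r-1}}$ is totally real, where $y=2\cos\frac\pi4\cos\frac\pi{2N}$. Dividing by a conjugate, we see that $(\tan\frac\pi{2N})^{b_{r-1}}$ is totally real too. Schinzel \cite{Sch} proved that a totally real number other than $0,\pm1$ has logarithmic height at least $\frac12\log\frac{1+\sqrt5}2>\frac13\log2$. The height of $\tan\frac\pi{2N}$ is at most $\log2$, so $2b_{r-1}\in\ZZ$. Finally, $y$ has a negative conjugate $2\cos\frac{k\pi}4\cos\frac{k\pi}{2N}$. Take one of $k=N\pm1$ if $4\mid N$, and one of $k=\frac N2\pm2$ otherwise. Thus $b_{r-1}\in\ZZ$.
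\end{proof}

\begin{lemma}\label{le:four}
Identity \eqref{eq:spor} holds. If $r=4$ and $\bb$ is not half-integral, then $\bb=(\frac32,-\frac32,\frac12,0)$.
\end{lemma}

\begin{proof}
Here $s_3=\sqrt2$, $s_4=\sqrt3$, and $s_5^2=s_1^{-2}=2+\sqrt3$. Since $\xi$ is totally real and has a power in $\QQ(\sqrt3)$, its square is a totally positive element of that field. Valuations at $3$ give $2e_4\in\ZZ$.

By \eqref{eq:small}, only $4$ can be a wall. Suppose that it is. Then $U=2\cos(\pi b_2)T_{4-}+e^{-\pi ib_3}T_{4+}$. By \eqref{eq:mod}, its terms of order $h^{(e_4+1)/2}$ must cancel. By \eqref{eq:centre}, this forces $b_3\in\ZZ$ and $2\cos\pi b_2=\pm1$, contradicting $2e_4\in\ZZ$.

So there is no wall, and $2^{-2b_4}(2+\sqrt3)^{-\alpha-b_3}$ is totally positive in $\QQ(\sqrt3)$. The fundamental unit $2+\sqrt3$ is totally positive, while the prime $1+\sqrt3$ is not. Hence $\alpha\pm b_3\in\ZZ$. We may assume $\alpha,b_3\in\frac12+\ZZ$. Take $e_{r+1}=0$. By \eqref{eq:centre},
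\[
\int P\gamma^6E^{\frac32}d\theta=0.
\]
We draw two conclusions, writing $\mu=\alpha+b_3-1$.

First, expand at $\theta=\frac\pi2+x$. To first order the integral is a multiple of
\[
\int e^{-x^2/h}(1+\tfrac\mu2x)\,\partial_x^{e_4}\big(e^{-2x^2/h}(1-2e_3x)\big)dx.
\]
Thus $e_4$ is odd and $\mu=-2e_3$.

Second, write each of the two factors $S$ in \eqref{eq:P} as a sum of two exponentials divided by $B$. Up to errors with $\gr_+<0$, two of the four resulting integrals are real and two are purely imaginary. The latter have the same growth, with saddle points $\frac\pi6$ and $\frac{5\pi}6$. Hence $|P(\frac\pi6)|=|P(\frac{5\pi}6)|$ at $q=1$. By \eqref{eq:chi}, this says that $\mu=e_3$.

So $\mu=e_3=0$. That is, $\bb=(e+\frac12-k,\,k-e-\frac12,\,\frac12-k,\,k)$ with $k\in\ZZ$ and $e=e_4$ odd. We now evaluate $F_\bb$ for every such vector. Let $t^2=q^{k+1/2}$ and $[x;q]:=(x;q)_\infty(q/x;q)_\infty$. By \eqref{eq:rec}, $\psi=q^*Q\,[-tw^\pm;q](-qw^\pm/t)_\infty$. Here $Q\in\ZZ[q^{\pm1/2}][K]$ is odd in $K$ and equals $\pm K^e$ at $q^{1/2}=\pm1$. The integrand of $\hat\psi(t)$ is
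\[
q^*Q\,(w^{\pm2})_\infty(q^2w^{\pm2}/t^2;q^2)_\infty\frac{[-tw^\pm;q]}{[tw^\pm;q]}.
\]
By the triple product, the odd part in $w$ of the last quotient is
\[
2t(-q)_\infty^4[-t^2;q]\,K(-qw^{\pm2})_\infty\big/[t^2w^{\pm2};q^2].
\]
What remains is the first integral in \eqref{eq:Mehler} for $Q/K$, with $(q,w,t)$ replaced by $(q^2,w^2,t^2)$. Its value $\Pi$ lies in $\ZZ[q^{\pm1/2}]$. At $q^2=1$ it is evaluation at $w^2+w^{-2}=t^2$. So $|\Pi|=3^{(e-1)/2}$ at $q^{1/2}=1$, and $|\Pi|=1$ at $q^{1/2}=-1$. We obtain
\[
F_\bb=2q^*\,\Pi\,\frac{(-q^{\frac12+k})_\infty}{(-q^{\frac12})_\infty}\,(-q^{\frac12};q^{\frac12})_\infty^3.
\]
This is modular exactly when the rational prefactor is a monomial. That is impossible for $k<0$. For $k>0$ it would make $\Pi(1)$ even. For $k=0$ it forces $e=1$, and comparing leading terms then gives \eqref{eq:spor}.
\end{proof}

From now on $\bb$ is half-integral.

\begin{lemma}\label{le:nowall}
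There is no wall.
\end{lemma}

\begin{proof}
Suppose otherwise. The sign $e^{-\pi ib_i}u_{i+3/2}$ does not depend on $i$. So, up to signs of the individual terms,
\[
U=\sum_{m<2N/3}(m-2)\Psi_m+\sum_{m>2N/3}(N-m-1)\Psi_m+U_0,
\]
where $m$ runs over the walls and $\gr_+U_0\le\frac9N$. If $m=\frac{2N}3$ is a wall, then $U_0=(m-2)T_{m-}\pm(N-m-1)T_{m+}$.

The expansions of the $\Psi_m$ involve integral powers of $h$, while \eqref{eq:mod} involves half-odd ones. So the $\Psi_m$ of highest level, if there are any, must cancel. Hence the first and last walls form a tie $(m,N-\ell)$. By \eqref{eq:ties}, its level exceeds $\frac9N$ by at most $\frac1\ell-\frac3N\le\frac37$. In \eqref{eq:err} we now have $\dot p\le\frac12$, and $\dot p\le\frac13$ on blocks of length one. As $\frac49>\frac37$, we get $\gr_+\mathrm{Err}<\frac9N$.

We may therefore descend through all levels $A>\frac9N$. At each one, the corresponding part of $U$ has $\gr_+<A$, and so it vanishes by \eqref{eq:Carl}.

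If $\frac{2N}3$ is not a wall, the lowest level gives $(m-2)\Psi_m=\pm(\ell-1)\Psi_{N-\ell}$ for a tie. Lemma~\ref{le:St}(b) gives $\Psi_m=\pm\Psi_{N-\ell}$. This is impossible because $m\ge2\ell$.

If $m=\frac{2N}3$ is a wall, \eqref{eq:centre} shows in the same way that $U_0$ is a nonzero multiple of $T_{m-}$. Its leading power $h^{(e_m+1)/2}$ contradicts \eqref{eq:mod}.
\end{proof}

\subsection{The Newton polygon}

Take $\alpha_0=\max(\alpha,1)$ and apply Lemma~\ref{le:W}. Distinct powers of $q$ are linearly independent over the modular functions. (Apply $\tau\mapsto\tau/(kM\tau+1)$ to a relation and let $k\to\infty$.) Therefore $\varrho c_s=a_sq^*$, with constants $a_s$ and a common power $q^*$. Put $\theta_J:=\pi J/N$ for odd $J$, $0<J<N$. By \eqref{eq:c}, $\sum_{s\bmod N}c_se^{is\theta_J}=\exp(\frac h{2N}\partial_\theta^2)P(\theta_J)$ as a series in $h$, and the removal of poles does not affect this. Hence
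\begin{equation}\label{eq:a}
a(\theta_J):=\sum_{s\bmod N}a_se^{is\theta_J}=2^{-j}P(\theta_J)\big|_{q=1}.
\end{equation}

Expand $R(q^{-\kappa}\zeta)$ in increasing powers of $1/q$. Let $v(\kappa)$ be the lowest exponent, and call its coefficient the \emph{initial form} at $\kappa$. The \emph{mass} at $\kappa$ is the drop of $v'$ there. It is the number of zeros minus poles of the initial form in $\mathbb C^\times$. For $i\ge0$, let $\ell_i$ be the total mass at $\frac i2$ and $\frac{i+1}2$.

We claim that each intermediate function $\gamma^mR$ in \eqref{eq:L} has the following properties. All mass lies in $\frac12\ZZ$, all $\ell_i\le m-2$, and the initial forms are palindromic with extreme coefficients of modulus one.

Multiplication by $\mathsf M_i$ preserves these properties, since it raises each $\ell_i$ by at most one. In \eqref{eq:rec}, the exponents of the two terms differ by $m\kappa+v(\kappa+\frac12)-v(\kappa-\frac12)$. This vanishes at $0$ and has slopes $m-\ell_i\ge2$. So for $\kappa>0$ the second term dominates, and the initial forms move outwards by $\frac12$. The new initial form at $0$ is the old one at $\frac12$ times $(\zeta^d-\zeta^{-d})/(\zeta-\zeta^{-1})$, where $2d=m-\ell_0$. The new $\ell_0$ is thus $m-2$, and the claim follows.

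Consequently $P$ has $\ell_i\le N-2$ for $i\ge1$, and $\ell_0\le N$. Equality requires
\begin{equation}\label{eq:border}
\alpha\ge2,\qquad b_{r-1}\le-1,\qquad e_r\ge1.
\end{equation}

\begin{lemma}\label{le:newton}
If \eqref{eq:border} fails, then $\bb$ is regular.
\end{lemma}

\begin{proof}
By \eqref{eq:c}, and also after the removal of poles,
\[
\sum_k(-1)^kq^{-\frac N2(\kappa+k)^2}\zeta^{N(\kappa+k)}P(q^{-\kappa-k}\zeta)=\sum_sc_sq^{-\frac{(s+N\kappa)^2}{2N}}\zeta^{s+N\kappa}.
\]
On the left, the term $k=0$ dominates for $0\le\kappa<\frac12$. At $\kappa=\frac12$ the terms $k=0,-1$ dominate, and they do not cancel because their degrees in $\zeta$ differ. On the right, all nonzero $c_s$ are proportional. So the initial forms at $0$ and at $\frac12$ are nonzero multiples of $\zeta^d+(-1)^{\alpha_0}\zeta^{-d}$ and $\zeta^{d'}-(-1)^{\alpha_0}\zeta^{-d'}$, respectively.

If $\alpha\ge2$, the factor $S_{\alpha-1}$ makes the one with the plus sign vanish at $\zeta=1$. Hence $\alpha_0=1$. If $\lambda<0$, the factor $S_{-\lambda}$ produces a double zero of the first at $\zeta=-1$ (for odd $\lambda$), or a zero of the second at $\zeta=-1$ with $d'\in\ZZ$ (for even $\lambda$). Hence $\lambda\ge0$.

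For $0<\kappa<\frac12$, a single monomial $w^{-s_0}$ of $P$ dominates. So $s_0$ is the only index in $[0,\frac N2]$ with $a_s\ne0$, and $|a_{s_0}|=1$. Thus $|a(\theta_J)|=2|\sin s_0\theta_J|$, or $1$ if $s_0=\frac N2$. Let $M$ be the largest $m\le r+1$ with $e_m>0$, and put $M=2$ if there is none. As $2s_0$ is the mass of $P$ at $0$, the claim above gives $2s_0\le2\lceil M/2\rceil$, strictly if $\lambda$ is odd. By \eqref{eq:a},
\begin{equation}\label{eq:size}
a(\theta_J)=2^{-j}\cdot2\sin\theta_J\,\big(2\cos\tfrac{\theta_J}2\big)^{-\lambda}\prod_{m=3}^{r+1}\chi_m(\theta_J)^{e_m},
\end{equation}
and here all $\chi_m(\theta_1)>1$. For odd $r$, all sines involved at $J=1$ give $2$-adic units, so $j=0$. For even $r$ we have $\lambda=1-2b_r$, so $j=0$ if $\lambda\le2$, and $j<0$ otherwise.

\emph{Case $\lambda=0$.} At $\theta_1$ we have $\prod\chi_m^{e_m}\le\chi_{2\lceil M/2\rceil}$. For odd $M$, $\chi_M=\chi_{M-1}+\chi_{M+1}$. So $M$ is even and $\sum e_m\le1$. These vectors are regular.

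In the remaining cases $r$ is even. Put $\chi_m^*(\theta):=|\chi_m(\theta)\chi_m(\pi-\theta)|$. This is $\chi_m^2$ for even $m$, and $|\sin m\theta/\sin\theta|$ for odd $m$. Then
\[
4>|a(\theta_1)a(\pi-\theta_1)|=4^{-j}(2\sin\theta_1)^{2-\lambda}\prod\chi_m^*(\theta_1)^{e_m}.
\]
Hence $\lambda\le2$.

\emph{Case $\lambda=1$.} At $\theta_1$ we get $\prod(\chi_m^*)^{e_m}=\chi^*_{2s_0}$. For even $M\ge4$, $\chi_M^*=\chi_1^*+\chi_3^*+\cdots+\chi^*_{M-1}$ is too large. For odd $M$, \eqref{eq:size} gives $\prod\chi_m^{e_m}=\chi_{2s_0}\le\chi_M$, so $\sum e_m=1$. These vectors are regular.

\emph{Case $\lambda=2$.} Since $\chi_m^*(\theta_1)\ge2$ for $3\le m\le r$, we have $\sum_{m\le r}e_m\le1$. So $|a|=|\tan\frac\theta2|^{1-e_{r+1}}|\chi_m|$ for some $2\le m\le r$, and this is less than $2$ at $\theta_1$ and at $\pi-\theta_1$. The first point excludes $e_{r+1}\ge2$. The second excludes $e_{r+1}=0$, because the value there would be at least $\cot\frac{\theta_1}2$ for even $m$, and $\chi_{N-m}(\theta_1)$ for odd $m$. Thus $e_{r+1}=1$ and $m\in\{2,4\}$. These are the type $(r+2,\frac12)$ and the vector (iii).
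\end{proof}

\begin{lemma}\label{le:border}
Condition \eqref{eq:border} cannot hold.
\end{lemma}

\begin{proof}
Suppose that it does. Put $d=\alpha-1\ge1$ and $d'=-b_{r-1}\ge1$, so that $j=\lceil\frac{d+d'}2\rceil\ge1$. Up to a monomial factor and a power of $i$, $P$ lies in $\ZZ[q^{\pm1/2},w^{\pm1}]$. Since $1/\varrho$ is a monic polynomial, the $a_s$ are integers up to that power of $i$. So $2^j$ divides $P(\theta_1)|_{q=1}$. For odd $N$ this number is a $2$-adic unit. Hence $N$ is even.

Let $e'$ be $e$ with $e_r$ lowered by one. At the points $\theta_J$,
\begin{equation}\label{eq:ab}
|a|=2^{-j}|2\cos\theta|\,\big(2\sin\tfrac\theta2\big)^d\big(2\cos\tfrac\theta2\big)^{d'}\prod|\chi_m|^{e_m'}.
\end{equation}
By \eqref{eq:c}, $s^2$ is constant modulo $N$ on the support of $(a_s)$. So the support contains no three-term progression of difference $k$, unless $N\mid2k^2$. By Parseval's identity,
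\begin{equation}\label{eq:Pars}
\sum_J|a(\theta_J)|^2\big(\cos k\theta_J-\tfrac12\big)\le0\qquad(N\nmid2k^2).
\end{equation}

\emph{Case $N\equiv2\pmod4$.} At $\theta_1$, only $\chi_{N/2}$ is a $2$-adic non-unit, and $|2\sin\frac{\theta_J}2\,\chi_{N/2}(\theta_J)|=\sqrt2$. So $e'_{N/2}\ge2j$. Thus $|a|^2$ is $\cos^2\theta\cot^2\frac\theta2$ times a function that is largest at $J=1$. Divide \eqref{eq:Pars}, with $k=1$, by that largest value. The term $J=1$ exceeds $N^2/10$, and every other term is at least $-\frac38$. This is a contradiction.

\emph{Case $4\mid N$, $d+d'$ odd.} Then $1+q^{1/2}$ divides $1/\varrho$. By \eqref{eq:c}, $P$ is divisible by $w^N-1$ at $q^{1/2}=-1$. But by \eqref{eq:rec}, $P$ is there a product of quotients of binomials $1-w^m$ with $m$ even and $1\pm w^m$ with $m$ odd, where $0<m<N$. None of these vanishes at $e^{2\pi i/N}$.

\emph{Case $4\mid N$, $d+d'=2j$.} All $s$ in the support are integers of the same parity. So
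\[
|a(\theta)|^2=|a(\theta)a(\pi-\theta)|=4\cos^2\theta\cdot W(\theta),\qquad W:=\sin^{2j}\theta\prod(\chi_m^*)^{e_m'}.
\]
Put $\nu_m=\gcd(m,N)/N$ if $\chi_m(\theta_1)$ is a $2$-adic non-unit, and $\nu_m=0$ otherwise. We have $\sum e_m'\nu_m\ge j$. Indeed, if $N$ is not a power of two, $\nu_m$ is the valuation of $\chi_m(\theta_1)$, and the other factors in \eqref{eq:ab} are units. If it is, we get $\sum_{\nu_m>0}e_m'(\nu_m-\frac2N)\ge j-\frac{2j+2}N$. Since $\nu_m\le\frac12$, this forces $\sum_{\nu_m>0}e'_m\ge2j$, and the inequality follows.

Let $\theta=\theta_J\in(\frac\pi6,\frac\pi2)$; if $N$ is a power of two, take only $\theta=\frac\pi2-\theta_1$. Put $\Lambda=\sin\theta/\sin\theta_1>\frac N{2\pi}$. We claim that $\chi_m^*(\theta_1)\ge\Lambda^{3\nu_m}\chi_m^*(\theta)$.

This is clear if $\nu_m=0$. Otherwise write $\chi_m^*=|\sin k\theta/\sin\theta|^\epsilon$ with $\epsilon\in\{1,2\}$. Then $y=\nu_m/\epsilon=\gcd(k,N)/N$ is a power of $\frac12$, and $y\le\frac14$. If $y=\frac14$, then $|\sin k\theta_J|$ is constant, and the claim follows. If $y\le\frac18$, then $yN\ge3$ and $N\ge24$, or else $N\ge16$ is a power of two and $yN\ge2$. In both cases $\Lambda\ge\max(4.66,\frac3{2\pi y})$. This implies $\Lambda^{1-3y}\sin\pi y\ge1$, as one checks separately for $y=\frac18$, $y=\frac1{16}$, and $y\le\frac1{32}$. The claim follows again. Hence
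\[
W(\theta_1)\ge\Lambda\,W(\theta).
\]

Suppose that $N$ is not a power of two. The weights $\cos^2\theta_J(\cos2\theta_J-\frac12)$, for $\theta_J<\frac\pi2$, sum to zero. Fewer than $\frac N{12}+\frac12<\frac N{2\pi}$ of them are positive, and the first is the largest. So the term $J=1$ outweighs all negative terms with $\theta_J<\frac\pi2$ in \eqref{eq:Pars} for $k=2$. By symmetry about $\frac\pi2$, this is a contradiction.

Suppose that $N$ is a power of two. The series $F_\bb$ has integral exponents, while $f_s$ has exponents in $c-\nu_0^2/2N+\ZZ$ for a fixed $c$. So $s^2$ is constant modulo $2N$ on the support. Therefore the support either consists of even numbers in one class modulo $4$, or is $\pm s_0$ modulo $N$ with $s_0$ odd. In both cases $|a(\theta_1)|\le\cot\theta_1\,|a(\frac\pi2-\theta_1)|$. This says that $W(\theta_1)\le W(\frac\pi2-\theta_1)$, a contradiction.
\end{proof}

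By Lemmas~\ref{le:int} and~\ref{le:four}, a modular vector is half-integral or is the vector in \eqref{eq:spor}. By Lemmas~\ref{le:nowall}, \ref{le:newton}, and~\ref{le:border}, the half-integral ones are regular. This completes the proof of Theorem~\ref{th:main}.

\section{Remarks on AI use}

This paper was written by an AI model. Its arguments have not been machine-checked, and none of them relies on a computer calculation.

\end{document}
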